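\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ch}{\operatorname{ch}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Radial limits of the $\mathfrak{sl}(2|1)$ homological blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ferrari and Putrov attached $q$-series to plumbed 3-manifolds and the Lie superalgebra $\mathfrak{sl}(2|1)$. They conjectured that radial limits of these series, multiplied by a Reidemeister torsion, give the quantum invariants of Ha. We prove this when the torsion is non-zero. When it is zero we give counterexamples, and a corrected formula that covers all star-shaped plumbings.
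\end{abstract}
\maketitle

\section{Introduction and statement of results}
Lawrence and Zagier \cite{LZ} discovered that the quantum invariants of the Poincar\'e sphere are radial limits of a false theta function. Gukov, Pei, Putrov and Vafa \cite{GPPV} proposed an extension to plumbed 3-manifolds, in terms of $q$-series called homological blocks, and Murakami \cite{Mu} proved it in the negative definite case. A version for the non-semisimple $\mathfrak{sl}(2)$ invariants of \cite{CGP} was formulated in \cite{CGuP} and treated by Misteg{\aa}rd and Murakami \cite{MM}. For $\mathfrak{osp}(1|2)$ see \cite{CHRY}.

Ferrari and Putrov \cite{FP} introduced homological blocks for $\mathfrak{sl}(2|1)$. These are sums over a cone with an indefinite quadratic form, which vanishes on some faces of the cone. They conjectured a formula relating the blocks to the invariants $N_\ell$ constructed by Ha \cite{Ha}. This conjecture is the subject of the present paper.

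Let $\Gamma$ be a tree with vertex set $V$, $|V|\geq2$, and integer weights. Let $M$ be the 3-manifold obtained by surgery on the associated link of unknots, with linking matrix $B$. So $B$ has the weights on the diagonal, and $B_{vv'}=\pm1$ on edges, according to the orientations. We write $d_v$ for the degree of $v$ and $V^*$ for the set of \emph{leaves} ($d_v=1$) and \emph{nodes} ($d_v\geq3$). We assume that $B$ is invertible and that $G:=-B^{-1}$ satisfies
\begin{equation}\label{pos}
G_{vv'}>0\qquad\text{for all}\ v,v'\in V^*.
\end{equation}
This holds for negative definite plumbings with positive edges. More generally, it can be arranged for every plumbing with a good chamber in the sense of \cite{FP}, as we explain in Section 2. We have $H:=H_1(M;\Z)=\Z^V/B\Z^V$, with linking form $\lk(\alpha,\beta)=\alpha^TB^{-1}\beta$. We put $\e(z):=e^{2\pi iz}$.

Let $\sigma\neq1$ be a character of $H$, with value $\sigma_v$ on the meridian $e_v$. Let $\Gamma_\sigma$ be the subtree spanned by the leaves with $\sigma_v\neq1$. If $b\in\Gamma_\sigma$ and $\sigma_b=1$, let $\nu_b(\sigma)+2$ be the degree of $b$ in $\Gamma_\sigma$. For all other $b$ let $\nu_b(\sigma)=0$. By Lemma \ref{tree} there is a constant $\cT^*(\sigma)\neq0$ such that, for every leaf $z$ with $\sigma_z\neq1$,
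\begin{equation}\label{tors}
\prod_{v\in V^*}\bigl(1-\sigma_ve^{-sG_{vz}}\bigr)^{d_v-2}\sim\cT^*(\sigma)\prod_{b\in V^*}(sG_{bz})^{\nu_b(\sigma)}\qquad(s\to0).
\end{equation}
The limit $\cT(\sigma)$ of \eqref{tors} is the Reidemeister torsion (compare \cite{NN}). It equals $\cT^*(\sigma)$ if all $\nu_b(\sigma)$ vanish, and is $0$ otherwise.

\begin{definition}
Put
\begin{equation}\label{kappa}
\kappa(y,w):=\frac{1-yw}{(1-y)(1-w)}=\frac1{1-y}+\frac1{1-w}-1
\end{equation}
and expand $\prod_v\kappa(y_v,w_v)^{2-d_v}=\sum_{n,m\geq0}p(n,m)y^nw^m$. For $\alpha,\alpha'\in H$ the homological block is
\begin{equation*}
\widehat Z_{\alpha,\alpha'}(q):=\delta_{\alpha',0}\tau_\alpha+\delta_{\alpha,0}\tau_{\alpha'}-\delta_{\alpha,0}\delta_{\alpha',0}+\sum_{\substack{n\in\alpha,\ m\in\alpha'\\ n,m\neq0}}p(n,m)\,q^{n^TGm},
\end{equation*}
where $\tau_\alpha:=|H|^{-1}\sum_\sigma\sigma(\alpha)^{-1}\cT(\sigma)$.
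\end{definition}
Up to an overall sign and the labelling, these are the series of \cite{FP}. The terms with $n=0$ or $m=0$ form a divergent constant, which has to be regularized. We have done this by Abel summation, as in \eqref{tors}. The value $\cT(1)$ may be chosen freely, since it will drop out.

Let $\ell\geq3$ be odd and write $\zeta^z:=\e(2z/\ell)$. Let $\omega=(\omega_1,\omega_2)\in H^1(M;(\C/\Z)^2)$ be given on the meridians by vectors $\mu_1,\mu_2\in B^{-1}\Z^V$. As in \cite{FP}, we assume that the three characters
\begin{equation*}
\chi:=\e(-2\omega_2),\qquad\psi:=\e(2\omega_1+2\omega_2),\qquad\chi\psi=\e(2\omega_1)
\end{equation*}
are non-trivial. A surgery presentation of $M$ is \emph{computable} if all three differ from $1$ on every meridian. The invariant $N_\ell(M,\omega)$ is defined as soon as there is a computable presentation, which need not be a plumbing. For $t>0$ we put $q^z=\zeta^ze^{-tz}$ and
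\begin{equation*}
\begin{split}
Z_\omega(t):=\frac1{\ell|H|}\sum_{\alpha,\alpha',\beta,\gamma\in H}\e\bigl(&\ell\lk(\beta,\gamma)+2\lk(\alpha',\gamma)-2\omega_2(\gamma)\\
&-\lk(\alpha,\beta)-(\omega_1+\omega_2)(\beta)\bigr)\,\widehat Z_{\alpha,\alpha'}(q).
\end{split}
\end{equation*}
Let $\cT_\omega$ and $\cT_\omega^*$ be $\cT(\chi\psi)$ and $\cT^*(\chi\psi)$, multiplied by $\e\bigl(\sum_v(2-d_v)\mu_{1,v}\bigr)$. The conjecture \cite[(6.7)]{FP}, with its undetermined sign fixed, then reads
\begin{equation}\label{conj}
N_\ell(M,\omega)=\cT_\omega\lim_{t\to0^+}Z_\omega(t).
\end{equation}

To state our results we abbreviate $\nu_b:=\nu_b(\chi\psi)$ and $\nu:=\sum_b\nu_b$. Let $b_1,\dots,b_\nu$ be a list in which each $b$ occurs $\nu_b$ times, and put
\begin{equation*}
J:=\int_{\mathbb R_{\geq0}^\nu}\exp\Bigl(-\sum_{i,j}G_{b_ib_j}z_iz_j\Bigr)dz,
\end{equation*}
with $J=1$ if $\nu=0$.

\begin{theorem}\label{main}
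Suppose that $\Gamma_\chi$ and $\Gamma_\psi$ have a vertex in common. This is automatic if $\cT_\omega\neq0$, and also if $\Gamma$ has at most one node. Then $t^{\nu/2}Z_\omega(t)$ converges as $t\to0^+$, and whenever $N_\ell(M,\omega)$ is defined we have
\begin{equation*}
N_\ell(M,\omega)=\frac{\ell^\nu\,\cT_\omega^*}{J}\lim_{t\to0^+}t^{\nu/2}Z_\omega(t).
\end{equation*}
In particular, \eqref{conj} holds if $\cT_\omega\neq0$.
\end{theorem}

\begin{theorem}\label{counter}
For every odd $\ell\geq3$ there are a negative definite star-shaped $\Gamma$ and a class $\omega$ with $\cT_\omega=0$ and $N_\ell(M,\omega)\neq0$. For these, $Z_\omega(t)$ grows like $1/t$, and \eqref{conj} is false.
\end{theorem}

We claim no formula when $\Gamma_\chi$ and $\Gamma_\psi$ are disjoint. This can only happen if $\cT_\omega=0$ and there are at least two nodes.

Ferrari and Putrov obtained \eqref{conj} by applying Gauss reciprocity to the surgery formula of the plumbing (see also \cite[Section 2]{Chae}). That formula requires the plumbing itself to be computable, and in that case only an interchange of limits is at issue. In general its terms have poles of three kinds, one for each of $\chi$, $\psi$ and $\chi\psi$. We cancel these poles against zeros, working inward from the leaves. The use of such an induction together with Euler--Maclaurin summation goes back to the pruning method of \cite{Mu}. Since our quadratic form vanishes on faces of the cone, we remove the first two kinds of poles by exact identities, before making any asymptotic expansion.

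In Section 2 we express both sides of \eqref{conj} through one rational function. Theorem \ref{main} is proved in Section 3, and Theorem \ref{counter} in Section 4.

\section{Rewriting the two sides}
A \emph{branch} at a vertex $c$ is a component $T$ of $\Gamma\setminus\{c\}$. By its leaves we mean the leaves of $\Gamma$ that lie in $T$. Counting edges gives $\sum_{v\in T}(2-d_v)=1$.

\begin{lemma}\label{tree}
Let $T$ be a branch at $c$.
\begin{enumerate}
\item Let $\xi_v$ be elements of an abelian group with $(B\xi)_v=0$ for $v\in T$. If $\xi$ vanishes on the leaves of $T$, then it vanishes on $T\cup\{c\}$.
\item If $G_{cc}\neq0$, then $G_{vz}G_{cc}=G_{vc}G_{cz}$ for $v\in T$ and $z\notin T$.
\item Every character $\sigma\neq1$ differs from $1$ on at least two leaves, and \eqref{tors} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
The relation at $v\in T$ expresses the value at the neighbour of $v$ towards $c$ through the values at $v$ and its other neighbours. This gives (1) by induction.

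If $G_{cc}\neq0$, then by Cramer's rule the restriction of $B$ to $T$ is invertible. The vector $\xi=G_{cc}Ge_z-G_{cz}Ge_c$ has $\xi_c=0$ and $(B\xi)_v=0$ on $T$. So it vanishes on $T$, which is (2).

The first claim of (3) follows from (1), with $c$ a leaf. By (1) again, each $v\notin\Gamma_\sigma$ lies in a branch at a node $\bar v\in\Gamma_\sigma$ such that $\sigma$ is trivial on this branch and at $\bar v$. Using (2) on these branches we obtain \eqref{tors}, with
\begin{equation*}
\cT^*(\sigma)=\prod_{\sigma_v\neq1}(1-\sigma_v)^{d_v-2}\prod_{v\in V^*\setminus\Gamma_\sigma}(G_{v\bar v}/G_{\bar v\bar v})^{d_v-2}.\qedhere
\end{equation*}
\end{proof}

We can now explain \eqref{pos}. A good chamber (see \cite{FP} or \cite[Section 2]{Chae}) amounts to a choice of orientations such that $G$ is strictly copositive on the nodes, $G_{vv'}>0$ for distinct leaves, and $G_{vz}\geq0$ for $v$ a leaf and $z\in V^*$. Part (2), for two leaves separated by a node $c$, gives $G_{vc}>0$ for all leaves $v$. For a leaf and a node separated by $c$, it then gives positivity between nodes. Finally, blowing up a leaf increases its diagonal entry by $1$. This does not change the series, since $p(n,m)\neq0$ implies $n_vm_v=0$ at each leaf $v$.

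From now on we fix a leaf $o$ with $\chi_o\psi_o\neq1$. The roles of $\chi$ and $\psi$ in what follows can be interchanged, so we assume that $\psi_o\neq1$. We also fix a leaf $o'$ with $\chi_{o'}\neq1$.

For $v\in V^*$ we use variables $Y_v=e^{-X_v}$ and $W_v=e^{-U_v}$. Let $\cP$ be the $\C$-algebra of series generated by the monomials $Y^nW^m$ with non-negative rational exponents, and by the geometric series $(1-\theta Y^nW^m)^{-1}$ with $|\theta|=1$ and $(n,m)\neq0$. For $f=\sum f_{n,m}Y^nW^m\in\cP$, let $f^\circ(s',s)$ be its value at $X=s'Ge_{o'}$, $U=sGe_o$, and put
\begin{equation*}
\Lambda_t(f):=\sum_{n,m\neq0}f_{n,m}e^{-tn^TGm}+\operatorname{CT}\bigl[f^\circ(s,\infty)+f^\circ(\infty,s)\bigr]-f_{0,0}.
\end{equation*}
Here CT is the constant term of the Laurent expansion at $s=0$, and the sum converges absolutely by \eqref{pos}. The function that links the two sides of \eqref{conj} is
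\begin{equation*}
F:=\sum_{x,u}\zeta^{x^TBu}\prod_{v\in V^*}\kappa_v^{2-d_v},\qquad\kappa_v:=\kappa(\zeta^{x_v}Y_v,\zeta^{u_v}W_v).
\end{equation*}
In all such sums $x$ runs through $-\mu_2+\Z^V$ and $u$ through $\mu_1+\mu_2+\Z^V$, both modulo $\ell$. This makes sense because $Bx$ and $Bu$ are integral. Note that $\zeta^{\ell x_v}=\chi_v$ and $\zeta^{\ell u_v}=\psi_v$.

\begin{lemma}\label{qside}
We have $\Lambda_t(F)=\ell^{|V|+1}Z_\omega(t)$.
\end{lemma}
\begin{proof}
We first carry out the Gauss reciprocity step of \cite{FP}. The coefficient of $Y^nW^m$ in $F$ is $p(n,m)\zeta^{n^TGm}\cG(n,m)$, where
\begin{equation*}
\cG(n,m)=\sum_{j,k\in(\Z/\ell)^V}\e\bigl((2j+2\mu)^TB(k+\mu')/\ell\bigr),
\end{equation*}
with $\mu=B^{-1}m-\mu_2$ and $\mu'=B^{-1}n+\mu_1+\mu_2$. As $\ell$ is odd, we may replace $2j$ by $j$. The sum over $k$ then vanishes unless $B(j+2\mu)=-\ell\beta$ with $\beta\in\Z^V$. Such $j$ correspond bijectively to the $\beta\in H$ for which $\ell B^{-1}\beta+2\mu$ is integral. Hence
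\begin{equation*}
\cG(n,m)=\frac{\ell^{|V|}}{|H|}\sum_{\beta,\gamma\in H}\e\bigl(\ell\lk(\beta,\gamma)+2\gamma^T\mu-\beta^T\mu'\bigr),
\end{equation*}
and the terms with $n,m\neq0$ agree on the two sides.

Summing over $\gamma$ shows that $\cG(\cdot,0)$ is a linear combination of characters $\sigma$ with $\sigma^\ell=\chi$. These have $\sigma_{o'}\neq1$, so by \eqref{tors}
\begin{equation*}
\lim_{s\to0}\sum_np(n,0)\sigma(n)e^{-sn^TGe_{o'}}=\cT(\sigma)=\sum_\alpha\sigma(\alpha)\tau_\alpha.
\end{equation*}
Likewise $\cG(0,\cdot)$ is a combination of characters with $\sigma^\ell=\psi$, and these have $\sigma_o\neq1$. So the constant terms agree too.
\end{proof}

For the other side we recall the construction in \cite{Ha}. It uses the ribbon category of finite-dimensional nilpotent weight modules over unrolled quantum $\mathfrak{sl}(2|1)$ at $\e(1/\ell)$. For such a module $\mathsf W$ put
\begin{equation*}
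\ch\mathsf W:=\sum_\lambda\operatorname{sdim}(\mathsf W_\lambda)\,\e(-\lambda_1)\,y^{\lambda_1+\lambda_2}w^{-\lambda_2},\qquad y^z=\zeta^{xz},\quad w^z=\zeta^{uz}.
\end{equation*}
We label the typical module of highest weight $\lambda$ by $x=-\lambda_2$ and $u=\lambda_1+\lambda_2+1$. A positive meridian coloured by $\mathsf W$ acts on it by the scalar $\ch\mathsf W$, as one sees on the highest weight vector. Its modified dimension, its twist, and the value of a Hopf link of sign $\pm$ are
\begin{equation}\label{rules}
\frac{\kappa(y,w)}{\ell\,(\e(\lambda_1)-\e(-\lambda_1))},\qquad\e(-\lambda_1)\zeta^{xu},\qquad\frac1\ell\bigl(\e(-\lambda_1-\lambda_1')\zeta^{xu'+x'u}\bigr)^{\pm1}.
\end{equation}
Let $K\subset M$ be a coloured framed link, and let $\omega$ be a class on $M\setminus K$ whose value on each meridian of $K$ is the weight of its colour modulo $\Z^2$. Given a computable presentation, colour each surgery component by the sum of the $\ell^2$ typical modules prescribed by $\omega$, weighted by their modified dimensions. The renormalized invariant of the resulting link in $S^3$ is $N_\ell(M,K,\omega)$. By \cite[Theorem 4.7]{CGP} and \cite[Section 5]{Ha} it does not depend on the computable presentation. The signature constants $\Delta_\pm$ of that theorem equal $1$, as follows from \eqref{kappa} and \eqref{rules} for a $\pm1$-framed meridian.

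\begin{lemma}\label{nside}
If $N_\ell(M,\omega)$ is defined, then
\begin{equation*}
N_\ell(M,\omega)=\ell^{\nu-|V|-1}\,\cT_\omega^*\lim_{s\to0^+}\lim_{s'\to0^+}F^\circ(s',s)\prod_{b\in V^*}(sG_{bo})^{\nu_b}.
\end{equation*}
\end{lemma}
\begin{proof}
We deform $\omega$ by inserting coloured knots, until the plumbing becomes computable. For $z\in\C$ take vectors $v_{i,j,k}$ with $i+j+k=z$, of parity $k\in\{0,1\}$ and weight $(i-j,j+k)$. With $[j]=\sin(2\pi j/\ell)/\sin(2\pi/\ell)$, let the Chevalley generators act by
\begin{equation*}
\begin{aligned}
\mathsf e_1v_{i,j,k}&=[j]v_{i+1,j-1,k},&\mathsf f_1v_{i,j,k}&=[i]v_{i-1,j+1,k},\\
\mathsf e_2v_{i,j,1}&=v_{i,j+1,0},&\mathsf f_2v_{i,j,0}&=[j]v_{i,j-1,1},
\end{aligned}
\end{equation*}
and $\mathsf e_2v_{i,j,0}=\mathsf f_2v_{i,j,1}=0$. These are the usual oscillator formulas. The relations follow from $[i][j+1]-[j][i+1]=[i-j]$ and $[j+1]+[j-1]=[2][j]$. Since $[0]=[\ell]=0$, there are subquotients $\mathsf M_z$ with $j\in\{0,\dots,\ell-1\}$ and $\mathsf M'_z$ with $i\in\{0,\dots,\ell-1\}$. They depend continuously on $z$, and
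\begin{equation*}
\begin{split}
\ch\mathsf M_z&=\e(-z)y^z(1-w^{-1})\frac{1-(yw)^{-\ell}}{1-(yw)^{-1}},\\
\ch\mathsf M'_z&=\e(z)w^{-z}(1-y)\frac{1-(yw)^\ell}{1-yw}.
\end{split}
\end{equation*}

Let $P(y^\ell,w^\ell)$ be the norm of $\ch\mathsf M_0$ from $\Z[y^{\pm1},w^{\pm1}]$ to $\Z[y^{\pm\ell},w^{\pm\ell}]$. The monomials in the latter ring are characters of one-dimensional modules. So by the Cayley--Hamilton theorem there is a virtual module $\mathsf C$ with integral weights such that $\ch(\mathsf M_0\otimes\mathsf C)=P$. Define $P'$ and $\mathsf C'$ in the same way from $\mathsf M'_0$. If $(yw)^\ell\neq1$, then $P\neq0$ for $w^\ell\neq1$, and $P'\neq0$ for $y^\ell\neq1$.

A knot $K_0$ coloured by $\mathsf M_0\otimes\mathsf C$ simply multiplies the invariant by $P(\chi(K_0),\psi(K_0))$. Indeed, the invariant is a partial trace over the colour of $K_0$ of a natural endomorphism. It is therefore additive in exact sequences, and it changes sign with the parity. Simple modules are determined up to parity by their highest weights, so the invariant depends only on the character of the colour. Finally, the one-dimensional module with character $y^{\ell i}w^{\ell j}$ has scalar double braidings and trivial twist, and contributes $\chi(K_0)^i\psi(K_0)^j$. The same applies to $\mathsf M'_0\otimes\mathsf C'$.

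Now let $K$ consist of two parallel meridians of each leaf $v$, coloured by $\mathsf M_{z_v}\otimes\mathsf C$ and $\mathsf M'_{z'_v}\otimes\mathsf C'$. We take $z=-\ell\mathbf s/4\pi i$ and $z'=\ell\mathbf s'/4\pi i$, where $\mathbf s,\mathbf s'\geq0$ are small vectors supported on the leaves. Replacing $(x,u)$ by $(x-Gz',u+Gz)$ defines a compatible class $\widetilde\omega$ on $M\setminus K$, with characters $\widetilde\chi,\widetilde\psi$. A fixed computable presentation of $(M,\omega)$ stays computable for $(M,K,\widetilde\omega)$. Hence $N_\ell(M,K,\widetilde\omega)$ is continuous in $(\mathbf s',\mathbf s)$, and the same is true for every sublink of $K$. Let $\widetilde N$ be this invariant divided by the factors $P(\widetilde\chi_v,\widetilde\psi_v)$ and $P'(\widetilde\chi_v,\widetilde\psi_v)$ of the knots present.

By Lemma \ref{tree}(1), no column of $G$ vanishes on all leaves. So the plumbing is computable for generic $(\mathbf s',\mathbf s)$. From \eqref{rules} and
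\begin{equation*}
(x-Gz')^TB(u+Gz)+z^T(x-Gz')-z'^T(u+Gz)=x^TBu-z'^TGz
\end{equation*}
we get
\begin{equation}\label{deformed}
\widetilde N=\eta\,\ell^{-|V|-1}F\prod_{v\in V^*}\Bigl(\e(-\mu_{1,v})\bigl(1-\chi_v\psi_ve^{-\ell(X_v+U_v)}\bigr)\Bigr)^{d_v-2}
\end{equation}
at $X=G\mathbf s'$, $U=G\mathbf s$. Here $\eta$ is continuous and equals $1$ at the origin.

As long as $s=\mathbf s_o$ and $s'=\mathbf s'_{o'}$ are positive, \eqref{pos} shows that none of the factors $P,P'$ vanishes. So we may let all other parameters tend to zero and delete their knots. Next let $s'\to0$. Since $\chi_{o'}\neq1$ and $s>0$, the factor $P'$ stays non-zero, and this knot can be deleted as well. Finally let $s\to0$. Since $\psi_o\neq1$ and $\chi_o\psi_o\neq1$, the factor $P$ stays non-zero, and $\widetilde N$ tends to $N_\ell(M,\omega)$. The lemma now follows from \eqref{deformed} and \eqref{tors}.
\end{proof}

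\section{Proof of Theorem \ref{main}}
Let $\cR\subset\cP$ be the subalgebra generated by the monomials, the geometric series with $\theta\neq1$, and the series $(1-Y_vW_v)^{-1}$. Expansion at $X=U=0$ maps $\cR$ into
\begin{equation*}
\cF:=\C[[X,U,t]]\bigl[(X_v+U_v)^{-1}:v\in V^*\bigr].
\end{equation*}
Put $\phi(n,m):=e^{-tn^TGm}$. For a polynomial $h$ we define
\begin{equation*}
\cL\Bigl(\frac{h(X,U)}{\prod_{j=1}^k(X_{v_j}+U_{v_j})}\Bigr):=\int_{\mathbb R_{\geq0}^k}\bigl(h(-\partial_n,-\partial_m)\phi\bigr)\Bigl(\sum_jz_je_{v_j},\sum_jz_je_{v_j}\Bigr)dz.
\end{equation*}
The integral converges by \eqref{pos}. By the fundamental theorem of calculus it is unchanged when a common factor is cancelled. A homogeneous fraction of degree $\delta$ is sent to a multiple of $t^{\delta/2}$. So $\cL$ extends term by term to a $\C[[t]]$-linear map $\cF\to\C((t^{1/2}))$.

\begin{lemma}\label{asym}
For $f\in\cR$, the series $\cL(f)$ is the asymptotic expansion of $\Lambda_t(f)$ as $t\to0^+$.
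\end{lemma}
\begin{proof}
If $f$ depends on $Y$ only, or on $W$ only, then it is holomorphic at $X=U=0$ and both sides equal its value there. So we may subtract $f(Y,0)+f(0,W)-f(0,0)$ and assume that
\begin{equation*}
f=Y^{n_0}W^{m_0}\prod_{j=1}^r(1-\theta_jM_j)^{-1},\qquad M_j=Y^{n_j}W^{m_j},\quad n_0,m_0\neq0.
\end{equation*}
If all $\theta_j$ equal $1$, the exponents stay within bounded distance of the diagonal $n=m$. There $e^{-n^TGm}$ and its derivatives decay rapidly, and the statement is the Euler--Maclaurin formula with step $\sqrt t$ in each variable.

In general, fix an integer $L>r$. For $\theta_j\neq1$ we have
\begin{equation*}
\frac1{1-\theta_jM_j}=\text{a polynomial in }M_j+\Bigl(\frac{\theta_j}{\theta_j-1}\Bigr)^L\frac{(1-M_j)^L}{1-\theta_jM_j}.
\end{equation*}
After multiplying out, it remains to treat the terms in which the last fraction occurs for $j$ in a non-empty set $A$. Their image under $\cL$ is $O(t^{(L-r)/2})$. As $L$ is arbitrary, it suffices to prove the same bound for $\Lambda_t$.

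Let $D=\{j:\theta_j=1\}$. For such a term, $\Lambda_t$ is a sum over $k\in\Z_{\geq0}^{A\cup D}$, with coefficients of constant modulus, of a finite difference of $e^{-tQ(k)}$ of order $L$ in each $k_j$, $j\in A$. Here
\begin{equation*}
Q(k)=\Bigl(n_0+\sum k_jn_j\Bigr)^TG\Bigl(m_0+\sum k_jm_j\Bigr),
\end{equation*}
with possibly larger $n_0,m_0$. This polynomial has non-negative coefficients, and $Q\gg1+|k|+|k_D|^2$ by \eqref{pos}. It follows that $\partial^\beta Q\ll Q(1+k_j)^{-\beta_j}$ for each $j$ and each multi-index $\beta$. So the summand is $O\bigl((1+k_j)^{-L}e^{-\epsilon t|k_D|^2}\bigr)$ for each $j\in A$, with some $\epsilon>0$. We use this for the largest $k_j$, $j\in A$, if it exceeds $t^{-1/2}$.

Otherwise the first derivatives of $tQ$ are $O(\sqrt t+t|k_D|)$ and the second ones are $O(t)$. Then the summand is $O\bigl(t^{L/2}e^{-\epsilon t|k_D|^2}\bigr)$. Both ranges contribute $O(t^{(L-r)/2})$.
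\end{proof}

We will simplify $F$ by two operations, one exact and one formal. For $f,g\in\cP$ write $f\equiv g$ if $f^\circ=g^\circ$ and $\Lambda_t(f)=\Lambda_t(g)$ for all $t$. Let $\cE:\cF\to\C((s))$ be the substitution $t=0$, $X=0$, $U=sGe_o$. For a branch $T$ we write
\begin{itemize}
\item $f\equiv_Tg$ if $fh\equiv gh$ for all $h\in\cP$ free of the variables of $T$;
\item $f\sim_Tg$ if $\cE(f)=\cE(g)$, and $\cL(fh)=\cL(gh)$ for all $h\in\cF$ free of the variables of $T$.
\end{itemize}
In a product over different branches at one vertex, these relations can be applied one factor at a time.

Let $T$ be a branch at $c\in V^*$, let $b$ be the vertex of $T\cap V^*$ nearest to $c$, and put $\lambda=G_{bc}/G_{cc}>0$. If $n,m$ are supported outside $T$, then Lemma \ref{tree}(2) gives
\begin{equation}\label{shift}
\phi(n+\alpha e_b,m+\beta e_b)=e^{-t\gamma\alpha\beta}\phi(n+\lambda\alpha e_c,m+\lambda\beta e_c),
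\end{equation}
with $\gamma=G_{bb}-\lambda^2G_{cc}$. If $o'\notin T$, we also have $G_{bo'}=\lambda G_{co'}$, and the case $\beta=0$ gives
\begin{equation}\label{move}
\frac1{1-Y_b}\equiv_T\frac1{1-Y_c^\lambda}=\frac{\lambda^{-1}}{1-Y_c}+h(Y_c).
\end{equation}
By partial fractions, $h(Y_c)$ lies in $\cR$ and is holomorphic at $X_c=0$. The same holds with $W$ in place of $Y$ if $o\notin T$.

For a power series $g$ in $t$, with coefficients in the fraction field of $\C[[X_b,U_b]]$, put
\begin{equation*}
I(g):=\exp(-t\gamma\,\partial_{X_b}\partial_{U_b})\,g\,\big|_{X_b=\lambda X_c,\ U_b=\lambda U_c}.
\end{equation*}
Comparing Taylor coefficients in $\alpha,\beta$ in \eqref{shift}, we find
\begin{equation}\label{integrate}
g\sim_TI(g)\qquad\text{if}\ g\in\C[[X_b,U_b,t]]\ \text{and}\ o\notin T.
\end{equation}

Let $T_1,\dots,T_k$, with $k=d_b-1$, be the branches at $b$ that do not contain $c$. Let $[x,u]_T$ be the sum of the terms $B_{vv'}x_vu_{v'}$ with $v$ or $v'$ in $T$. For fixed $(x_c,u_c)$ we define
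\begin{equation*}
F_T:=\sum\zeta^{[x,u]_T}\prod_{v\in T\cap V^*}\kappa_v^{2-d_v},\qquad A_T:=\sum\zeta^{[x,u]_T}\Phi_T,
\end{equation*}
where the sums are over $x_v,u_v$ modulo $\ell$ for $v\in T$, and recursively $\Phi_T:=I\bigl(\kappa_b^{2-d_b}\prod_i\Phi_{T_i}\bigr)$.

Further, let $\pi_T$ be the sum of $\zeta^{[x,u]_T}$ over those $x,u$ with $\zeta^{x_v}=1$ on all leaves of $T$. Here the sum over $u$ forces $(Bx)_v\equiv0\pmod\ell$ for $v\in T$. So Lemma \ref{tree}(1), applied to the numbers $\zeta^{x_v}$, shows that
\begin{equation}\label{support}
\pi_T=0\quad\text{unless}\quad\zeta^{x_c}=1\ \text{and $\chi$ is trivial on $T$}.
\end{equation}
We define $\pi'_T$ in the same way with the condition $\zeta^{u_v}=1$. It satisfies \eqref{support} with $u_c$ and $\psi$.

The next lemma supplies the zeros that we need.

\begin{lemma}\label{odd}
If $\chi\psi$ is trivial on $T$ and $\zeta^{x_c+u_c}=1$, then $A_T$ changes sign under $(X_c,U_c)\mapsto(-U_c,-X_c)$.
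\end{lemma}
\begin{proof}
On $T\cup\{c\}$ the vectors $2\mu_1$ and $x+u-\ell\mu_1$ are integral. There we replace $(x,u)$ by $(\ell\mu_1-u,\ell\mu_1-x)$. This preserves the range of summation, and multiplies $\zeta^{[x,u]_T}$ by $\e(-[2\mu_1,x+u-\ell\mu_1]_T)=1$.

If we also replace $(X,U)$ by $(-U,-X)$, then each $\kappa_v$ changes sign, because $\kappa(1/w,1/y)=-\kappa(y,w)$. This substitution commutes with $I$, and $\sum_{v\in T}(2-d_v)=1$, so $\Phi_T$ changes sign.

Finally, $x_c$ and $u_c$ have been shifted by the same multiple of $\ell$. This multiplies $A_T$ by a power of $\chi_v\psi_v=1$, where $v\in T$ is the neighbour of $c$.
\end{proof}

Put $\Delta:=\prod_{v\in V^*}(X_v+U_v)^{\nu_v}$, and let $\Delta_T$ be the part of this product with $v\in T$.

\begin{lemma}\label{branch}
Let $T$ be a branch at $c\in V^*$ with $o\notin T$. Then
\begin{equation*}
F_T\equiv_T\frac{\rho_T\pi_T}{1-Y_c}+\frac{\rho_T\pi'_T}{1-W_c}+f_T,\qquad f_T\sim_T\frac{g_T}{\Delta_T},
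\end{equation*}
where $\rho_T$ is a constant independent of $(x_c,u_c)$, and $f_T\in\cR$ and $g_T\in\C[[X,U,t]]$ involve only $t$ and the variables of $T\cup\{c\}$. If $\chi\psi$ is trivial on $T$, then $\Delta_T=1$ and
\begin{equation*}
\frac{\rho_T\pi_T}{1-Y_c}+\frac{\rho_T\pi'_T}{1-W_c}+g_T=A_T.
\end{equation*}
\end{lemma}
\begin{proof}
We use induction on $T$. Let $\cS$ denote multiplication by $\zeta^{[x,u]_T-\sum_i[x,u]_{T_i}}$, followed by summation over $x_v,u_v$ for $v\in T\setminus\bigcup_iT_i$. Then
\begin{equation*}
F_T=\cS\Bigl(\kappa_b^{1-k}\prod_iF_{T_i}\Bigr),\qquad A_T=\cS\,I\Bigl(\kappa_b^{1-k}\prod_iA_{T_i}\Bigr).
\end{equation*}
Suppose first that $b$ is a node. Write $y=\zeta^{x_b}Y_b$, $w=\zeta^{u_b}W_b$, $a_i=\rho_{T_i}\pi_{T_i}$, $a_i'=\rho_{T_i}\pi'_{T_i}$ and $f_i=f_{T_i}$. By \eqref{support}, we have $y=Y_b$ if $a_i\neq0$, and $w=W_b$ if $a_i'\neq0$. So by induction we may replace $\kappa_b^{1-k}\prod_iF_{T_i}$ by the left hand side of
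\begin{equation}\label{local}
\kappa(y,w)^{1-k}\prod_{i=1}^k\Bigl(\frac{a_i}{1-y}+\frac{a_i'}{1-w}+f_i\Bigr)=\frac{\prod_ia_i}{1-y}+\frac{\prod_ia_i'}{1-w}+R.
\end{equation}
Here $R$ is a polynomial of degree at most one in each $f_i$, with coefficients in $\C[y,w,(1-yw)^{-1}]$. To see this, expand the product. The factor $(1-y)^{k-1}(1-w)^{k-1}$ in $\kappa^{1-k}$ cancels the poles at $y=1$ and $w=1$ in all but two terms. For these two we use
\begin{equation*}
\frac{1-w}{1-yw}=1-\frac{w(1-y)}{1-yw}
\end{equation*}
and the same identity with $y$ and $w$ interchanged. In particular $R\in\cR$.

Let $\widetilde R\in\cF$ be obtained from $R$ by replacing each $f_i$ by $g_{T_i}/\Delta_{T_i}$, so that $R\sim_T\widetilde R$. We claim that
\begin{equation}\label{order}
\widetilde R\ \text{has a pole of order at most $\nu_b$ along}\ X_b+U_b=0.
\end{equation}
It suffices to check this for the left hand side of \eqref{local}, after the same replacement. There is no pole unless $\zeta^{x_b+u_b}=1$. In that case $\chi_b\psi_b=1$, so $\chi\psi$ is trivial on at least $d_b-2-\nu_b$ branches at $b$. None of them contains $o$, so they are among the $T_i$. Their factors equal $A_{T_i}$, and each vanishes along $X_b+U_b=0$ by Lemma \ref{odd}. Since $\kappa^{1-k}$ has a pole of order $d_b-2$, this proves \eqref{order}. Hence $\Delta_T\widetilde R$ is a power series.

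If $b$ is a leaf, then \eqref{kappa} writes $\kappa_b$ in the form of the right hand side of \eqref{local}. The two products are then replaced by the indicators of $\zeta^{x_b}=1$ and $\zeta^{u_b}=1$, and $R=\widetilde R\in\cR$ is holomorphic at the origin.

In both cases, applying $\cS$ gives
\begin{equation*}
F_T\equiv_T\Bigl(\frac{\pi_T}{1-Y_b}+\frac{\pi'_T}{1-W_b}\Bigr)\prod_i\rho_{T_i}+\cS(R).
\end{equation*}
If $\pi_T\neq0$, then $o'\notin T$ by \eqref{support}. So \eqref{move} applies to both fractions, and the first statement follows with $\rho_T=\lambda^{-1}\prod_i\rho_{T_i}$.

If $\chi\psi$ is trivial on $T$, then $\widetilde R\in\C[[X_b,U_b,t]]$, and we replace it by $I(\widetilde R)$ using \eqref{integrate}. On the two fractions, $I$ acts exactly as \eqref{move} does. The result is therefore $A_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r$ be the vertex of $\Gamma_\chi$ nearest to $o$. Since $o\in\Gamma_\psi$, the hypothesis is equivalent to $r\in\Gamma_\psi$. It clearly holds if there is at most one node, since each of the two subtrees contains two leaves. Suppose that it fails. Then $r$ is a node, $\chi$ is trivial on the branch at $r$ containing $o$, and $\psi$ is trivial on all the others. So $\chi_r=\psi_r=1$, and $\chi\psi$ is non-trivial on at least three branches at $r$. Hence $\nu_r>0$ and $\cT_\omega=0$. From now on we assume that $r\in\Gamma_\psi$.

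Call an element of $\cP$ \emph{tame} if it is $\equiv f$ for some $f\in\cR$ such that
\begin{equation*}
\cL(f)=\cL(g/\Delta)\qquad\text{and}\qquad\cE(f)=\cE(g/\Delta)
\end{equation*}
for a power series $g$. The tame elements form a vector space. If $F$ is tame, then Lemma \ref{asym} and $\cL(1/\Delta)=Jt^{-\nu/2}$ give
\begin{equation}\label{limits}
\begin{split}
\lim_{t\to0^+}t^{\nu/2}\Lambda_t(F)&=Jg(0),\\
\lim_{s\to0^+}\lim_{s'\to0^+}F^\circ(s',s)\prod_b(sG_{bo})^{\nu_b}&=g(0).
\end{split}
\end{equation}
For the second line we have used that $f^\circ$ is regular at $s'=0$ when $s>0$, and that $\cE(f)$ is the Laurent series of $f^\circ(0,s)$. The theorem then follows from Lemmas \ref{qside} and \ref{nside}. So it remains to show that $F$ is tame.

Let $o=c_0,c_1,\dots,c_h=r$ be the vertices of $V^*$ on the path from $o$ to $r$. Put $T^0=\Gamma\setminus\{o\}$, and for $0<j<h$ let $T^j$ be the branch at $c_j$ containing $r$. Both $\chi$ and $\psi$ are non-trivial on each $T^j$, so $\pi_{T^j}=\pi'_{T^j}=0$. Define
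\begin{equation*}
D_j:=\frac1{1-Y_{c_j}}\sideset{}{'}\sum_{x,u}\zeta^{x^TBu}\prod_{v\in T^j\cap V^*}\kappa_v^{2-d_v},
\end{equation*}
where the sum is restricted to $\zeta^{x_v}=1$ on all leaves outside $T^j$.

Since $\psi_o\neq1$, the only possible pole of $\kappa_o$ at the origin is the term $1/(1-Y_o)$, which occurs when $\zeta^{x_o}=1$. By Lemma \ref{branch} for $T^0$, it follows that $F-D_0$ is tame. If $h=0$, then $\chi_o\neq1$ and $D_0=0$, and we are done.

Otherwise let $0\leq j<h$, put $b=c_{j+1}$, and let $S$ be the branch at $b$ containing $o$. As $\chi$ is trivial on $S$, we have $o'\notin S$. Summing over $S$ and using \eqref{move}, we find
\begin{equation}\label{step}
D_j\equiv\sum_{x_b,u_b}\zeta^{B_{bb}x_bu_b}\kappa_b^{2-d_b}\Bigl(\frac{\lambda^{-1}\pi_S}{1-Y_b}+f_S\Bigr)\prod_{T\neq S}F_T.
\end{equation}
Here $T$ runs through the other branches at $b$, and $f_S\in\cR$ is a function of $Y_b$ that is holomorphic at $X_b=0$.

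If $b\neq r$, we apply Lemma \ref{branch} to all $T\neq S,T^{j+1}$, and then \eqref{local} to the $d_b-1$ factors other than $F_{T^{j+1}}$. The first term on the right of \eqref{local} gives a constant multiple of $D_{j+1}$. The second is zero, as the factor for $S$ has no pole in $W_b$. The third gives $RF_{T^{j+1}}\equiv Rf_{T^{j+1}}\in\cR$. Every branch at $b$ on which $\chi\psi$ is trivial contributes a factor to \eqref{step}. So the proof of \eqref{order} applies to $\widetilde R\,g_{T^{j+1}}/\Delta_{T^{j+1}}$, and the third term is tame.

If $b=r$, we apply Lemma \ref{branch} to all $T\neq S$. Since $r\in\Gamma_\chi\cap\Gamma_\psi$, at most $d_r-2$ factors have a pole at $Y_r=1$, and at most $d_r-2$ have one at $W_r=1$. These poles are cancelled by $\kappa_r^{2-d_r}$, so the product lies in $\cR$. It is tame, again by the proof of \eqref{order}.

Thus $D_{h-1}$ is tame. By descending induction so is $D_0$, and hence so is $F$.
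\end{proof}

\section{Proof of Theorem \ref{counter}}
Choose an odd prime $p\nmid\ell$ and an integer $h\geq2$ with $hp\equiv4\pmod\ell$. Let $\Gamma$ have a centre $c$ of weight $-h$, joined by positive edges to four leaves of weight $-p$. It is negative definite, since $h>4/p$. Put
\begin{equation*}
\mu=\frac\ell p\,(0;1,1,-1,-1),\qquad\mu_1=2\mu,\qquad\mu_2=-\mu.
\end{equation*}
Then $\chi=\psi$ has order $p$ on each leaf and is trivial at $c$. So $\nu=2$ and $\cT_\omega=0$. Sliding a leaf over the centre changes the class of the central meridian by that of the leaf, up to sign. This gives a computable presentation, so $N_\ell(M,\omega)$ is defined.

Here $F$ itself lies in $\cR$, and $F=g/(X_c+U_c)^2$ with $g$ holomorphic at the origin. By \eqref{limits} and Lemmas \ref{qside} and \ref{nside}, it suffices to show that $g(0)\neq0$. Only the terms with $(x_c,u_c)=(pj,-pj)$, for $j$ modulo $\ell$, contribute to $g(0)$.

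Put $\vartheta=\e(2/p)$. For a leaf with $\mu_v=\pm\ell/p$, the value of $F_{\{v\}}$ at the origin is
\begin{equation*}
\begin{split}
\vartheta^{-\ell}\sum_{a,b\in\Z/\ell}&\zeta^{-pab+pj(b-a)}\kappa(\vartheta^{\pm1}\zeta^a,\vartheta^{\pm1}\zeta^b)\\
&=\ell\,\vartheta^{-\ell}\zeta^{-pj^2}\kappa(\vartheta^{\pm1}\zeta^j,\vartheta^{\pm1}\zeta^{-j}).
\end{split}
\end{equation*}
Here we have split $\kappa$ by \eqref{kappa} into a function of $a$ and a function of $b$, and summed over the other variable. The two signs give complex conjugate values of $\kappa$. The centre contributes $\zeta^{hp^2j^2}|1-\zeta^{pj}|^4$, and $hp^2\equiv4p\pmod\ell$. Therefore
\begin{equation*}
g(0)=\ell^4\vartheta^{-4\ell}\sum_{j\in\Z/\ell}|1-\zeta^{pj}|^4\,\bigl|\kappa(\vartheta\zeta^j,\vartheta\zeta^{-j})\bigr|^4.
\end{equation*}
Since $\vartheta^2\neq1$, every term with $j\neq0$ is positive. Hence $g(0)\neq0$. \qed

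\end{document}
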